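\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\CC}{\mathcal C_{s,p}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Sharp thresholds for the $\beta$-plane equation]{Sharp regularity thresholds for traveling waves near monotone shear flows for the $\beta$-plane equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $\beta$-plane equation near a strictly monotone shear flow on $\T\times[-1,1]$. For every Coriolis parameter, every period and every velocity space $W^{s,p}$ with $s\ge0$ and $1\le p\le\infty$, we decide whether non-shear traveling waves accumulate at the flow. For Couette flow, the dichotomy which Wang, Zhang and Zhu proved in $H^{\ge5}$ holds in $H^s$ exactly when $s>\frac52$. At $s=\frac52$ there are always nearby waves, with any prescribed minimal period. In $W^{s,p}$ the threshold is $s=2+\frac1p$, and the critical space is on the rigid side exactly when $\beta\ne0$ and $p\in\{1,\infty\}$. For general monotone flows we determine the limiting wave speeds whenever $s>\frac2p$. An embedded eigenvalue turns out to have a threshold of its own, fixed by the asymmetry of the vorticity across its critical layer. Each of $\frac92,\frac{13}2,\frac{17}2,\dots$ occurs as the $H^s$ threshold of a flow, already for the Euler equation.
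\end{abstract}
\maketitle

\section{Introduction}

Flows in a zonal band of an ocean or an atmosphere feel the variation of the Coriolis force with latitude. The $\beta$-plane equation retains this variation to first order:
\begin{equation}\label{eq}
\pa_t\vec v+(\vec v\cdot\nabla)\vec v=-\nabla P-\beta y(-v,u),\qquad \nabla\cdot\vec v=0,\qquad v|_{y=\pm1}=0 .
\end{equation}
Here $\vec v=(u,v)$ is the velocity and $\beta\in\R$. The domain is $D_T=\T\times[-1,1]$ with $\T=\R/T\mathbb Z$, and we put $\alpha=2\pi/T$. The total vorticity $q=v_x-u_y+\beta y$ is transported by the flow. The case $\beta=0$ is the Euler equation.

A \emph{traveling wave} is a solution $(u,v)(x-ct,y)$ with $(u,v)\in C^1(D_T)$. It is \emph{non-shear} if $v\not\equiv0$. Such a wave never relaxes to a shear flow, so these waves obstruct inviscid damping in any topology in which they accumulate at one.

Throughout, $U$ is a \emph{profile}, which means that $U\in C^\infty([-1,1])$ and $U'>0$. Its range is $I=[U(-1),U(1)]$. We call $U$ \emph{rigid} in $W^{s,p}$ if some $W^{s,p}(D_T)$ neighborhood of $(U,0)$ contains no non-shear wave of any speed. The set $\CC$ of \emph{limiting speeds} consists of all $c\in\R$ for which there are non-shear waves $(u_n,v_n)\to(U,0)$ in $W^{s,p}(D_T)$ with speeds $c_n\to c$. Here $s\ge0$ and $1\le p\le\infty$. For non-integer $s$ we use the Slobodeckij spaces, which are H\"older spaces if $p=\infty$. All norms in this paper refer to the velocity.

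Linearization at $(U,0)$ leads to the Rayleigh--Kuo problem
\begin{equation}\label{RK}
(U-c)(\phi''-k^2\alpha^2\phi)+(\beta-U'')\phi=0,\qquad\phi(\pm1)=0 .
\end{equation}
Let $\Sigma$ be the set of $c\in\R$ for which \eqref{RK} has a nonzero solution in $H^2(-1,1)$ for some integer $k\ge1$. These are the real eigenvalues of the linearized operator, isolated or embedded in $I$.

We first recall what is known for $\beta=0$. Nonlinear inviscid damping holds near Couette flow $U(y)=y$ in Gevrey classes \cite{BM,IJ}. Lin and Zeng \cite{LZ} proved that this flow is rigid in $H^{>5/2}$ and not in $H^{<5/2}$; see \cite{CL} for other waves in the latter range. Zhao and Zhao \cite{ZZ} treated general monotone flows, with variable density. They obtained existence in $H^{<5/2}$, and rigidity in $H^{>5/2}$ when there are no eigenvalues. Guo, Luo and Qin \cite{GLQ} found the threshold $s=2+1/p$ in $W^{s,p}$ for Couette flow in the infinite channel. None of these theorems covers the critical index.

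For $\beta\ne0$, isolated real eigenvalues appear and generate traveling waves \cite{LYZ,LWZZ}. For Couette flow, Wang, Zhang and Zhu \cite{WZZ} introduced
\[
\lambda_1(\beta,-1)=\inf_{\phi\in H_0^1,\ \|\phi\|_{L^2}=1}\int_{-1}^1\Big(|\phi'|^2-\frac{\beta}{y+1}|\phi|^2\Big)dy
\]
and the region
\[
O=\{(\alpha,\beta):\ \alpha>0,\ \alpha^2+\lambda_1(|\beta|,-1)>0\}.
\]
They proved for $s\ge5$ that Couette flow is rigid in $H^s$ if and only if $(\alpha,\beta)\in O$. They also constructed non-shear steady states in $H^{<5/2}$, with prescribed minimal period when $|\beta|<4\sqrt2/(3\pi)$. Constantin, Lin and Zhu \cite{CLZ} then characterized the rigid parameters for $C^2$ perturbations of monotone flows under the stability condition $U''\ne\beta$. In the scale $H^s$ this reaches $s>3$. Without that condition they obtained a restriction on the possible speeds, in terms of generalized inflection values. Two questions remain.

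\smallskip
{\bf Q1.} {\it In exactly which spaces does the dichotomy of \cite{WZZ} hold, and what happens at the critical index?}

{\bf Q2.} {\it For an arbitrary monotone flow, which speeds are limiting speeds? In particular, does every embedded eigenvalue generate traveling waves?}
\smallskip

The following theorem answers {\bf Q1}.

\begin{theorem}\label{thm1}
Let $U(y)=y$, $\beta\in\R$ and $T>0$.

$(1)$ Suppose that $s>2+\frac1p$, or that $\beta\ne0$ and $(s,p)\in\{(3,1),(2,\infty)\}$. Then Couette flow is rigid in $W^{s,p}$ if and only if $(\alpha,\beta)\in O$. Moreover, $\CC\cap(-1,1)=\emptyset$.

$(2)$ For all other $(s,p)$ and every $c\in(-1,1)$, there are smooth non-shear waves with speed $c$ and minimal period $T$ arbitrarily close to $(y,0)$ in $W^{s,p}(D_T)$.

In particular, Couette flow is rigid in $H^s$ if and only if $s>\frac52$ and $(\alpha,\beta)\in O$.
\end{theorem}

Two definitions are needed for {\bf Q2}. We say that $W^{s,p}$ \emph{controls $k$ derivatives} if $W^{s,p}(-1,1)\subset W^{k,\infty}(-1,1)$, that is, if
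\[
s>k+\tfrac1p,\qquad\text{or}\qquad s=k+\tfrac1p\ \text{ and }\ p\in\{1,\infty\}.
\]
No space controls infinitely many derivatives. Next, for $c=U(y_c)$ with $|y_c|<1$, put
\begin{equation}\label{zeta0}
q_0=\beta y-U',\qquad \Psi_0(y)=\int_{y_c}^y(U-c),\qquad \zeta_0=\sgn(y-y_c)\sqrt{2\Psi_0}.
\end{equation}
The function $\zeta_0$ is smooth and $\zeta_0'>0$. Hence $q_0=G_0(\zeta_0)$ with $G_0$ smooth. The \emph{order of asymmetry} is
\[
N(c)=\min\{j\text{ odd}:\ G_0^{(j)}(0)\ne0\}.
\]
We set $N(c)=\infty$ if there is no such $j$, and also if $c$ is not an interior point of $I$. For interior $c$, we have $N(c)=1$ exactly when $U''(y_c)\ne\beta$.

\begin{theorem}\label{thm2}
Let $U$ be any profile, $\beta\in\R$ and $T>0$.

$(1)$ If $W^{s,p}$ does not control two derivatives, then $\CC\supset I\cup\Sigma$, with equality if $s>\frac2p$.

$(2)$ If $(s,p)\in\{(3,1),(2,\infty)\}$, then $\CC=\Sigma\cup\{U(y):\ |y|\le1,\ U''(y)=\beta\}$.

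$(3)$ If $s>2+\frac1p$, then $\CC=\{c\in\Sigma:\ W^{s,p}\text{ does not control }N(c)+1\text{ derivatives}\}$.

These cases exhaust all $(s,p)$. In each of them, $U$ is rigid in $W^{s,p}$ if and only if $\CC=\emptyset$.
\end{theorem}

In $H^s$, the limiting speeds are therefore $I\cup\Sigma$ for $1<s\le\frac52$, and $\{c\in\Sigma:s\le N(c)+\frac32\}$ for $s>\frac52$. So a flow with an embedded eigenvalue can be rigid, and every finite threshold allowed by Theorem \ref{thm2} occurs.

\begin{corollary}\label{cor}
Let $\beta=0$, let $N\ge3$ be odd, and let $U=\tanh(2y)+\nu y^{N+1}$ with $\nu\ne0$ small. There is a period $T$ for which $\Sigma=\{0\}$, and $U$ is rigid in $H^s$ if and only if $s>N+\frac32$.
\end{corollary}

\begin{remark}
Theorem \ref{thm2} settles rigidity for all $(s,p)$. For $s\le2/p$ it does not say whether speeds outside $I\cup\Sigma$ can be limiting speeds, and we make no claim about this.
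\end{remark}

We now describe the proofs and their sources. The main new point on the rigidity side is that a single vertical line can exclude closed streamlines everywhere. Closed streamlines force the vorticities on the two sides of the critical layer to agree to order $2N$. Asymmetry on one line prevents agreement beyond order $N$. This explains why only the one-dimensional Sobolev embedding enters. Once closed streamlines are excluded, we use the two-step scheme of \cite{CLZ}: an energy identity on one side of the critical layer, and unique continuation on the other. For $\beta=0$, the rigidity of flows without closed streamlines is due to Drivas and Nualart \cite{DN}. The compactness argument for $s>2+1/p$ builds on the critical layer estimate of \cite{LZ}.

On the existence side we bifurcate from modified shear flows, as in \cite{LZ,LWZZ,WZZ,ZZ}. The creation of a point interaction comes from \cite{LZ}, and the flattening of the vorticity from \cite{WZZ}. The need for local symmetry in this method is pointed out in \cite{ZZ}. We reach the critical spaces by spreading each modification over many dyadic scales, and we symmetrize to the highest possible order.

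Section \ref{s2} proves rigidity at an asymmetric critical layer. Section \ref{s3} collects facts about \eqref{RK}. Section \ref{s4} identifies limiting speeds as eigenvalues, and Section \ref{s5} constructs the waves. The main results are assembled in Section \ref{s6}.

\section{Non-existence of traveling waves with an asymmetric critical layer}\label{s2}

For a traveling wave, $v$ has zero mean in $x$. So there is a periodic function $\Psi$ with $(\Psi_y,-\Psi_x)=(u-c,v)$. It takes constant values $\Psi_\pm$ on $y=\pm1$, and $q=-\Delta\Psi+\beta y$. The curl of \eqref{eq} is $\operatorname{div}\big((u-c)\nabla v-v\nabla u\big)+\beta v=0$ in distributions. In terms of $w=v/(u-c)$, as in \cite{CLZ}, it reads
\begin{equation}\label{w}
\operatorname{div}\big((u-c)^2\nabla w\big)+\beta(u-c)w=0\quad\text{on }\{u\ne c\}.
\end{equation}
If $(u,v)\in H^2$, then $q_x=\Delta v$, $q_y=\beta-\Delta u$, and
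\begin{equation}\label{v}
(u-c)\Delta v+q_yv=0\quad\text{a.e.}
\end{equation}
The problem is invariant under
\begin{equation}\label{sym}
(x,y,u,v,c,\beta)\mapsto(-x,-y,-u,-v,-c,-\beta),
\end{equation}
which preserves the sign of $u_y$.

We use the standard inclusion $W^{s,p}(D_T)\subset L^p(\T;W^{s,p}(-1,1))$. Suppose that $W^{s,p}$ controls $k\ge2$ derivatives and that $(u_n,v_n)\to(U,0)$ in $W^{s,p}(D_T)$. By Sobolev embedding the convergence holds in $C^1\cap H^2$. By the inclusion, $u_n(x,\cdot)\in W^{k,\infty}$ and $q_n(x,\cdot)\in W^{k-1,\infty}$ for a.e.\ $x$, and there are points $x_n$ with
\begin{equation}\label{good}
\|u_n(x_n,\cdot)-U\|_{W^{k,\infty}}+\|q_n(x_n,\cdot)-q_0\|_{W^{k-1,\infty}}\to0 .
\end{equation}

In the next three statements, $(u,v)\in C^1\cap H^2$ is a traveling wave with $u_y\ge\kappa>0$. Let $z(x)\in[-1,1]$ be the minimum point of the strictly convex function $\Psi(x,\cdot)$. Put
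\[
m(x)=\Psi(x,z(x)),\qquad M=\max m\le\min\{\Psi_+,\Psi_-\}.
\]
The functions $z$ and $m$ are continuous, and
\begin{equation}\label{lower}
|u(x,y)-c|\ge\kappa|y-z(x)|.
\end{equation}
For $m(x)<\ell\le\Psi_\pm$, let $y_\pm(x,\ell)$ be the solution of $\Psi(x,y)=\ell$ with $\pm(y-z(x))>0$.

\begin{lemma}\label{stream}
$(1)$ If $M<\ell\le\Psi_\pm$, then $q(x,y_\pm(x,\ell))$ does not depend on $x$.

$(2)$ If $m(x)<\ell<M$, then $q(x,y_+(x,\ell))=q(x,y_-(x,\ell))$.
\end{lemma}

\begin{proof}
On the open set $\{m(x)<\ell<\Psi_\pm\}$, the map $(x,\ell)\mapsto(x,y_\pm)$ is a $C^1$ diffeomorphism onto its image, and $\pa_xy_\pm=v/(u-c)$. Hence $q(x,y_\pm(x,\ell))$ is continuous and in $H^1_{\rm loc}$, and its $x$-derivative vanishes by \eqref{v}. It is therefore constant on each horizontal segment of this set. This gives (1), the case $\ell=\Psi_\pm$ following by continuity.

For (2), let $b$ be the first point to the right of $x$ with $m(b)=\ell$. As $x'\uparrow b$, both $y_\pm(x',\ell)$ tend to $z(b)$, since the minimum point is unique. So both sides of (2) equal $q(b,z(b))$.
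\end{proof}

\begin{lemma}\label{laminar}
Suppose that $u(x,-1)<c<u(x,1)$ for all $x$, that $m$ is constant, and that $q_y\in L^\infty$. Then $v\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{sym} we may assume $\beta\ge0$. Since $u(x,z(x))=c$, the function $z$ is $C^1$ and $v(x,z(x))=-m'(x)=0$. Thus $w$ is bounded, and
\[
(u-c)^2\nabla w=(u-c)\nabla v-v\nabla u=O(|y-z(x)|).
\]
Let $\theta\ge0$ be smooth, with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. Test \eqref{w} with $\theta_\varepsilon w$, where $\theta_\varepsilon=\theta((z(x)-y)/\varepsilon)$. As $\beta(u-c)\le0$ below the curve $y=z(x)$, we get
\[
\int\theta_\varepsilon(u-c)^2|\nabla w|^2\le C\varepsilon .
\]
So $w$ is constant below the curve, and it vanishes because it does so on $y=-1$. Hence $v=0$ and $u_x=-v_y=0$ on $\{y\le z(x)\}$, and $z'=-u_x/u_y=0$.

Put $Y=y-z$. By \eqref{v} and \eqref{lower}, $|\Delta v|\le K|v|/Y$ for $Y>0$. Let $f\in H^2(\T\times\R)$ have compact support in $\{Y\ge0\}$, let $\tau>0$, and put $g=e^{-\tau Y}f$. Then $e^{-\tau Y}\Delta f=(\Delta+\tau^2+2\tau\pa_Y)g$. Taking the imaginary part of the symbol and using Hardy's inequality, we obtain
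\[
\|e^{-\tau Y}\Delta f\|_{L^2}\ge2\tau\|\pa_Yg\|_{L^2}\ge\tau\|e^{-\tau Y}f/Y\|_{L^2}.
\]
Fix $0<L<1-z$. Apply this to $f=\eta(Y)v$, where $\eta=1$ for $Y\le L$ and $\eta=0$ near the upper wall. For $\tau\ge2K$ the term $\eta\Delta v$ is absorbed, and
\[
\frac\tau2e^{-\tau L}\|v/Y\|_{L^2(0<Y<L)}\le\|e^{-\tau Y}(2\eta'v_y+\eta''v)\|_{L^2}\le Ce^{-\tau L}.
\]
Letting $\tau\to\infty$ gives $v=0$ for $Y<L$. As $L$ is arbitrary, $v\equiv0$.
\end{proof}

When $u(x,-1)<c<u(x,1)$ for all $x$, the analogue of $\zeta_0$ is
\begin{equation}\label{zeta}
\zeta=\sgn(y-z)\sqrt{2(\Psi-m)}=(y-z)\Big(2\int_0^1(1-\theta)\,u_y(x,z+\theta(y-z))\,d\theta\Big)^{1/2}.
\end{equation}
Its derivative $\zeta_y=(u-c)/\zeta$ lies between two positive constants. The next result involves no smallness assumption.

\begin{proposition}\label{oneline}
Let $N\ge1$ be odd, and let $u(x,-1)<c<u(x,1)$ for all $x$. Call $x$ regular if $u(x,\cdot)\in W^{N+1,\infty}$ and $q(x,\cdot)\in W^{N,\infty}$. Suppose that a.e.\ $x$ is regular. Suppose also that for one regular $x_0$, the function $(\zeta_y^{-1}\pa_y)^Nq(x_0,\cdot)$ has a fixed sign and is bounded away from zero a.e.\ near $z(x_0)$. Then $v\equiv0$.
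\end{proposition}

\begin{proof}
By \eqref{zeta}, $\zeta(x_0,\cdot)\in W^{N,\infty}$. So $q(x_0,\cdot)=G(\zeta(x_0,\cdot))$ with $G\in W^{N,\infty}$. Put $A(r)=G(r)-G(-r)$. Since $N$ is odd, $A^{(N)}(r)=G^{(N)}(r)+G^{(N)}(-r)$. This has a fixed sign and is bounded away from zero near $0$. Hence the $N$-th difference of $A$ satisfies
\[
\Big|\sum_{j=0}^N(-1)^j\binom NjA(jr)\Big|\ge c_0r^N
\]
for some $c_0>0$ and all small $r>0$. In particular,
\begin{equation}\label{noto}
A(r)\text{ is not }o(r^N)\text{ as }r\downarrow0 .
\end{equation}

Let $E(x,\ell)=q(x,y_+(x,\ell))-q(x,y_-(x,\ell))$, so that $A(r)=E(x_0,m(x_0)+r^2/2)$. If $m(x_0)<M$, then $A$ vanishes near $0$ by Lemma \ref{stream}(2), contrary to \eqref{noto}. Thus $m(x_0)=M$.

Suppose that $m$ is not constant, and choose a regular $x_1$ with $m(x_1)<M$. We have $M<\Psi_\pm$, because $z$ takes values in $(-1,1)$. So $y_\pm(x_1,\cdot)$ are $C^{N+1}$ diffeomorphisms near $M$, and $E(x_1,\cdot)$ is of class $W^{N,\infty}$ there. It vanishes to the left of $M$ by Lemma \ref{stream}(2). Hence $E(x_1,\ell)=O((\ell-M)^N)$ as $\ell\downarrow M$. Lemma \ref{stream}(1) now gives
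\[
A(r)=E(x_1,M+r^2/2)=O(r^{2N}),
\]
which again contradicts \eqref{noto}.

Therefore $m\equiv M$. By Lemma \ref{stream}(1), $q=G(\zeta)$ on all of $D_T$. So $q_y$ is bounded, and Lemma \ref{laminar} applies.
\end{proof}

\begin{corollary}\label{asym}
If $N=N(c)<\infty$ and $W^{s,p}$ controls $N+1$ derivatives, then $c\notin\CC$.
\end{corollary}

\begin{proof}
Let $(u_n,v_n)\to(U,0)$ in $W^{s,p}$ be waves with $c_n\to c=U(y_c)$. For large $n$ we have $\pa_yu_n\ge\kappa$ and $u_n(x,-1)<c_n<u_n(x,1)$, and $z_n\to y_c$ uniformly. Choose $x_n$ by \eqref{good} with $k=N+1$. Insert $\pa_yu_n(x_n,\cdot)=U'+e_n$ in \eqref{zeta}. Since $U$ is smooth and $e_n\to0$ in $W^{N,\infty}$, we find $\zeta_n(x_n,\cdot)\to\zeta_0$ in $W^{N,\infty}$. Therefore
\[
\big((\pa_y\zeta_n)^{-1}\pa_y\big)^Nq_n(x_n,\cdot)\to G_0^{(N)}(\zeta_0)\quad\text{in }L^\infty(-1,1).
\]
The limit is continuous and nonzero at $y_c$. By Proposition \ref{oneline}, $v_n\equiv0$ for large $n$.
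\end{proof}

\section{The real eigenvalues of the Rayleigh--Kuo problem}\label{s3}

The location of the eigenvalues is classical; see \cite{LYZ}. We include a proof of the form that we need.

\begin{lemma}\label{location}
Let $r>1$ and $c\in\R$, and let $0\ne\phi\in W^{2,r}(-1,1)$ solve \eqref{RK}. Then $c\in\Sigma$. If $c=U(y_c)$ with $|y_c|<1$, then $U''(y_c)=\beta$, and hence $N(c)\ge3$. Otherwise $\beta(U-c)>0$ on $(-1,1)$.
\end{lemma}

\begin{proof}
We may take $\phi$ real. The function $(U''-\beta)\phi$ is $C^1$, and its quotient by $U-c$ is integrable. So it vanishes where $U=c$, and the quotient is bounded. Thus $\phi\in W^{2,\infty}$ and $c\in\Sigma$.

Let $J$ be an open interval on which $U\ne c$ and $\beta(U-c)\le0$, and suppose that $\phi$ vanishes at both ends of $J$. Then $w=\phi/(U-c)$ is bounded on $J$, and
\[
\big((U-c)^2w'\big)'=\big(k^2\alpha^2(U-c)^2-\beta(U-c)\big)w .
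\]
Multiply by $w$ and integrate. The boundary term $w\big((U-c)\phi'-U'\phi\big)$ tends to zero at both ends, so $\phi=0$ on $J$. Taking $J=(-1,1)$ proves the last assertion.

If $|y_c|<1$ and $U''(y_c)\ne\beta$, then $\phi(y_c)=0$. We may take for $J$ one of $(-1,y_c)$ and $(y_c,1)$, and so $\phi'(y_c)=0$. Now $|\phi''(y)|\le C|\phi(y)|/|y-y_c|$, which is at most $C\sup|\phi'|$ over the segment from $y_c$ to $y$. Gronwall's inequality gives $\phi\equiv0$, a contradiction.
\end{proof}

We call $Q=(U''-\beta)/(U-c)$ the \emph{potential} of $(U,c)$. If $c\in\Sigma$, Lemma \ref{location} shows that $Q$ is smooth, except possibly for a simple pole at one endpoint. For such $Q$, Hardy's inequality gives $\|Q\phi\|_{L^2}\le C\|\phi'\|_{L^2}$ on $H_0^1$. Hence $\mathcal L_Q=-\pa_y^2+Q$ is self-adjoint on $H^2\cap H_0^1$, is bounded below, and has compact resolvent. Let $\lambda_j(Q)$ be its eigenvalues. By uniqueness for ODEs they are simple, and the eigenfunctions do not vanish on any interval. We use two standard facts.

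\begin{itemize}
\item[(E1)] If $(1-y^2)(Q_n-Q)\to0$ in $L^1$, then $\lambda_j(Q_n)\to\lambda_j(Q)$. This follows from the min-max principle and the bound $|\phi(y)|^2\le(1-y^2)\|\phi'\|_{L^2}^2$ on $H^1_0$.
\item[(E2)] The map $g\mapsto\lambda_j(Q+g)$ is smooth on $L^\infty$. Its differential at $0$ is $\int g\phi^2$, where $\phi$ is the normalized eigenfunction. In particular, $\lambda_j(Q+\tau g)$ is strictly increasing in $\tau$ if $0\le g\not\equiv0$.
\end{itemize}

Small changes of the potential can be realized by changes of the profile.

\begin{lemma}\label{deform}
Let $g$ range over a small neighborhood of $0$ in a finite-dimensional subspace of $C_c^\infty((-1,1)\setminus U^{-1}(c))$. There are profiles $U_g$, depending smoothly on $g$, with $U_0=U$ and the following properties: $U_g^{-1}(c)=U^{-1}(c)$, $U_g=U$ on a fixed neighborhood of this set, and $(U_g,c)$ has potential $Q+g$.
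\end{lemma}

\begin{proof}
We solve the linear equation $U_g''-\beta=(Q+g)(U_g-c)$. If $c\notin I$, we take the Cauchy data of $U$ at $-1$. If $c=U(y_c)$, we put $U_g=U$ on a neighborhood of $y_c$ in which all the $g$ vanish, and continue by the equation, whose coefficients are smooth elsewhere. For small $g$, the function $U_g$ is $C^1$ close to $U$. This gives the remaining properties.
\end{proof}

\section{Limiting speeds and eigenvalues}\label{s4}

In this section $(u_n,v_n)$ are non-shear waves with speeds $c_n$, and we pass to subsequences freely. Each proof produces a nonzero $V\in W^{2,r}(D_T)$, for some $r>1$, which vanishes on the walls, has zero mean in $x$, and solves
\begin{equation}\label{V}
(U-c)\Delta V+(\beta-U'')V=0 .
\end{equation}
Some Fourier coefficient of $V$ is then a nonzero solution of \eqref{RK}, and $c\in\Sigma$ by Lemma \ref{location}.

\begin{lemma}\label{outside}
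If $(u_n,v_n)\to(U,0)$ uniformly, then $(c_n)$ is bounded, and its limit points lie in $I\cup\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $c_n\to c\in[-\infty,\infty]\setminus I$. Let $w_n$ be the multiple of $v_n/(u_n-c_n)$ with $\|w_n\|_{L^2}=1$. By \eqref{w},
\[
\int(u_n-c_n)^2|\nabla w_n|^2=\beta\int(u_n-c_n)w_n^2 .
\]
Poincar\'e's inequality excludes $|c|=\infty$. Then $w_n$ is bounded in $H^1_0$, and converges weakly to some $w$ with $\|w\|_{L^2}=1$. The limit solves \eqref{w} with $u=U$. So $V=(U-c)w$ solves \eqref{V} and lies in $H^2$. It has zero mean in $x$, being an $L^2$ limit of multiples of $v_n$.
\end{proof}

\begin{lemma}\label{compact}
If $s>2+\frac1p$, then $\CC\subset\Sigma$.
\end{lemma}

\begin{proof}
By Sobolev embedding we may assume that $1<p<\infty$ and $2+\frac1p<s<3$. Choose $0<\gamma<\min\{\frac12,s-2-\frac1p\}$ so small that $r=(1-\frac34\gamma)^{-1}\le p$. Let $(u_n,v_n)\to(U,0)$ in $W^{s,p}$ and $c_n\to c$. The functions
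\[
a_n(x)=\|\pa_yq_n(x,\cdot)\|_{C^\gamma([-1,1])}
\]
are bounded in $L^p(\T)$. Put $V_n=v_n/\|v_n\|_{C^\gamma(D_T)}$.

For a.e.\ $x$, the product $V_n\pa_yq_n$ vanishes at $y=z_n(x)$. If $z_n(x)=\pm1$, this is the boundary condition. Otherwise $u_n(x,z_n(x))=c_n$, and by \eqref{v} a nonzero value would contradict $\Delta v_n(x,\cdot)\in L^2$. Hence \eqref{v} and \eqref{lower} yield
\[
|\Delta V_n(x,y)|\le Ca_n(x)|y-z_n(x)|^{\gamma-1}.
\]
Since $(1-\gamma)r<1$ and $r\le p$, the right side is bounded in $L^r(D_T)$. So $V_n$ is bounded in $W^{2,r}$. This space embeds compactly in $C^\gamma$, because $2-\frac2r=\frac32\gamma$. Thus $V_n\to V$ in $C^\gamma$ and weakly in $W^{2,r}$, with $\|V\|_{C^\gamma}=1$. As $u_n\to U$ in $C^1\cap H^2$, passing to the limit in \eqref{v} gives \eqref{V}.
\end{proof}

In the two critical spaces, the endpoints of $I$ need a different argument.

\begin{lemma}\label{wall}
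Let $(s,p)\in\{(3,1),(2,\infty)\}$ and $y_c\in\{-1,1\}$. If $c=U(y_c)\in\CC$ and $U''(y_c)\ne\beta$, then $c\in\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{sym} we may take $y_c=-1$. Let $(u_n,v_n)\to(U,0)$ in $W^{s,p}$ and $c_n\to c$, and normalize $\Psi_n(\cdot,-1)=0$. For large $n$ we have $\pa_yu_n\ge\kappa$ and $u_n(\cdot,1)>c_n$, and $z_n\to-1$ uniformly. Choose $x_n$ by \eqref{good} with $k=2$. Then $q_n(x_n,\cdot)$ is uniformly Lipschitz. On a fixed neighborhood of $-1$, its derivative has a fixed sign and is bounded away from zero.

By Proposition \ref{oneline} with $N=1$, we cannot have $u_n(x,-1)<c_n$ for all $x$. So $z_n=-1$ somewhere, and $M_n=0$. If $m_n(x_n)<0$, then Lemma \ref{stream}(2), with $\ell$ close to $m_n(x_n)$, contradicts the strict monotonicity of $q_n(x_n,\cdot)$ near $-1$. Hence $z_n(x_n)=-1$, and
\begin{equation}\label{convex}
\pa_y\Psi_n(x_n,y)\ge\kappa(y+1).
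\end{equation}

Let a bar denote the mean in $x$. Put
\[
\varphi_n=\Psi_n-\overline\Psi_n,\qquad f_n=-\Delta\varphi_n=q_n-\overline q_n,\qquad \delta_n=\|\nabla\varphi_n\|_{L^\infty},\qquad h_n=4\delta_n/\kappa .
\]
Then $0<\delta_n\to0$ and $\|f_n\|_{L^\infty}\to0$. Since $\varphi_n$ vanishes on the walls,
\[
|\Psi_n(x,y)-\Psi_n(x_n,y)|\le2\delta_n(y+1).
\]
Let $y+1>h_n$. By \eqref{convex}, $\ell=\Psi_n(x,y)>0$, and so $y=y_+(x,\ell)$. For $y'=y_+(x_n,\ell)$ we have
\[
\tfrac\kappa2(y+1)|y'-y|\le|\Psi_n(x_n,y')-\Psi_n(x_n,y)|\le2\delta_n(y+1).
\]
Thus $|y'-y|\le h_n$. Lemma \ref{stream}(1) gives $q_n(x,y)=q_n(x_n,y')=q_n(x_n,y)+O(\delta_n)$. It follows that $|f_n|\le C\delta_n$ for $y+1>h_n$.

Let $\varphi_n^*$ solve $-\Delta\varphi_n^*=f_n\mathbf 1_{\{y+1\le h_n\}}$ with zero boundary values. Compare it with the function of $Y=y+1$ which equals $h_nY-Y^2/2$ for $Y\le h_n$ and $h_n^2/2$ beyond. This gives $|\varphi_n^*|\le h_n^2\|f_n\|_{L^\infty}$. After odd reflection in the walls, the gradient estimate on discs of radius $h_n$ yields
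\[
\|\nabla\varphi_n^*\|_{L^\infty}\le Ch_n\|f_n\|_{L^\infty}=o(\delta_n).
\]
On the other hand, $(\varphi_n-\varphi_n^*)/\delta_n$ is bounded in $W^{2,4}$, which embeds compactly in $C^1$. Hence $\varphi_n/\delta_n\to V$ in $C^1$, where $V\in W^{2,4}$, $\|\nabla V\|_{L^\infty}=1$ and $\overline V=0$.

Now $v_n/\delta_n\to-V_x$ uniformly and $u_n\to U$ in $H^2$. So \eqref{v} passes to the limit in distributions, and $V_x$ solves \eqref{V}. Since $\overline V=0$, so does $V$.
\end{proof}

\section{Existence of non-shear traveling waves}\label{s5}

We call $(U,c)$ \emph{admissible} in two cases. The first is $c\notin I$. In the second, $c=U(y_c)$ with $|y_c|<1$, and $q_0=F(\Psi_0)$ near $y_c$ for some $F\in C^\infty(\R)$, in the notation \eqref{zeta0}. Then $Q=-F'(\Psi_0)$ near $y_c$. So the potential of an admissible pair is smooth. The deformations of Lemma \ref{deform} preserve admissibility.

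\begin{lemma}\label{bif}
Let $(U,c)$ be admissible and $\mu>0$, and suppose that $-\mu^2$ is an eigenvalue of $\mathcal L_Q$. Then there are smooth non-shear waves with speed $c$ and minimal period $2\pi/\mu$ which converge to $(U,0)$ in $C^\infty$.
\end{lemma}

\begin{proof}
Fix an open interval $J\Subset(-1,1)\setminus U^{-1}(c)$ and a function $0\le g\in C_c^\infty(J)$ with $g\not\equiv0$.

\emph{Step 1. Removal of resonances.} Let $\mathcal K$ be the finite set of integers $k\ge1$ for which $-k^2\mu^2$ is an eigenvalue, and let $\phi_k$ be a corresponding eigenfunction. For $k\ne1$, the functions $\phi_k^2$ and $\phi_1^2$ are linearly independent on $J$. Otherwise $\phi_k$ and $\phi_1$ would be proportional on a subinterval, and would have the same eigenvalue. A real vector space is not a finite union of proper subspaces. So there is $g_1\in C_c^\infty(J)$ with
\[
\int g_1\phi_1^2=0,\qquad\int g_1\phi_k^2\ne0\quad\text{for }k\in\mathcal K\setminus\{1\}.
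\]
By (E2) and the implicit function theorem, there is $\tau(\sigma)=o(\sigma)$ such that $-\mu^2$ remains an eigenvalue for the potential $Q+\sigma g_1+\tau(\sigma)g$. The other resonant eigenvalues move with nonzero velocity, and the rest of the spectrum stays away from $\{-k^2\mu^2:k\ge1\}$. So $\mathcal K=\{1\}$ for small $\sigma\ne0$. By Lemma \ref{deform} and a diagonal argument, we may assume from now on that $\mathcal K=\{1\}$.

\emph{Step 2. A semilinear equation.} Write $U_\tau$ for $U_{\tau g}$, and extend it slightly beyond $[-1,1]$, smoothly in $(\tau,y)$. Let $q_\tau=\beta y-U_\tau'$. Let $\Psi_\tau$ be the primitive of $U_\tau-c$ which vanishes at $y_c$, or at $-1$ if $c\notin I$.

If $c\notin I$, then $\Psi_\tau$ is strictly monotone, and $q_\tau=F_\tau(\Psi_\tau)$. In the other case, $q_\tau=F_\tau^\pm(\Psi_\tau)$ for $\pm(y-y_c)>0$. Both $F_\tau^\pm$ equal $F$ on a fixed interval $(0,\eta)$, and we define them to be $F$ on $(-\eta,0]$. Using the branch determined by $y$, we see that
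\[
H(\tau,y,\varphi)=F^\pm_\tau(\Psi_\tau(y)+\varphi)-q_\tau(y)
\]
is smooth for $|y|\le1$ and small $\tau,\varphi$. It satisfies $H(\tau,y,0)=0$ and $H_\varphi(\tau,y,0)=-(Q+\tau g)$.

Suppose that $\varphi(x,y)$ is small, smooth, periodic in $x$ and constant on each wall, and that
\begin{equation}\label{semi}
\Delta\varphi+H(\tau,y,\varphi)=0 .
\end{equation}
For $\Psi=\Psi_\tau+\varphi$, the total vorticity $-\Delta\Psi+\beta y$ is then locally a function of $\Psi$. Hence $(c+\Psi_y,-\Psi_x)$ is a traveling wave with speed $c$. Its pressure is periodic, since $P_x=-\frac12\pa_x(u-c)^2$ on a wall.

\emph{Step 3. Bifurcation.} We use functions which are even and $2\pi/\mu$-periodic in $x$. The left side of \eqref{semi} defines a smooth map $\mathcal F(\tau,\varphi)$ into $C^{0,1/2}$, for small $\tau$ and small $\varphi$ in
\[
\mathcal X=\{\varphi\in C^{2,1/2}:\ \varphi_x(x,\pm1)=0,\ \ \overline\varphi(-1)=\overline\varphi\,'(-1)=0\}.
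\]
We have $\mathcal F(\tau,0)=0$ and $\mathcal F_\varphi(0,0)=\Delta-Q$. On functions of $y$ alone this operator is an isomorphism, because we have imposed Cauchy data. On functions with zero mean it is the Dirichlet operator. Since $\mathcal K=\{1\}$, the kernel is spanned by $e=\phi_1(y)\cos\mu x$, and the range is $\{f:\int fe=0\}$. Moreover, $\mathcal F_{\tau\varphi}(0,0)e=-ge$ is not in the range.

Under these conditions the Crandall--Rabinowitz theorem \cite{CR} gives solutions $(\tau_\varepsilon,\varphi_\varepsilon)$ with $\tau_\varepsilon\to0$ and $\varphi_\varepsilon=\varepsilon e+o(\varepsilon)$ in $\mathcal X$. By Schauder estimates, $\varphi_\varepsilon\to0$ in $C^\infty$. The first Fourier mode of $\varphi_\varepsilon$ is nonzero. So the wave is non-shear and has minimal period $2\pi/\mu$.
\end{proof}

\noindent{\bf Construction of the modified shear flows.} The next estimate is what reaches the critical spaces.

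\begin{lemma}\label{dyadic}
Let $\rho\in C_c^\infty(\R)$ and $k\ge1$, and suppose that $W^{s,p}$ does not control $k$ derivatives. Then
\[
\rho_n(\xi)=\frac1n\sum_{j=n}^{2n-1}2^{-jk}\rho(2^j\xi)\to0\quad\text{in }W^{s,p}(\R).
\]
\end{lemma}

\begin{proof}
By scaling, the $j$-th summand has norm $O(2^{j(s-k-1/p)})$. This settles the case $s<k+\frac1p$. Now let $s=k+\frac1p$ with $1<p<\infty$. Only the Slobodeckij seminorm of $f_n=\rho_n^{(k)}$ remains to be estimated. For $2^{-i}\le|h|<2^{1-i}$ with $i\in\mathbb Z$, we have
\[
\|f_n(\cdot+h)-f_n\|_{L^p}\le\frac Cn\sum_{j=n}^{2n-1}2^{-j/p}\min\{1,2^{j-i}\}=\frac{C2^{-i/p}}n\sum_{j=n}^{2n-1}b_{j-i},
\]
where $b_l=2^{-l/p}\min\{1,2^l\}$. Since $1<p<\infty$, the sequence $b$ lies in $\ell^1(\mathbb Z)$. By Young's inequality,
\[
\int_\R\|f_n(\cdot+h)-f_n\|_{L^p}^p\frac{dh}{|h|^2}\le\frac C{n^p}\sum_{i\in\mathbb Z}\Big(\sum_{j=n}^{2n-1}b_{j-i}\Big)^p\le Cn^{1-p}\to0 .\qedhere
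\]
\end{proof}

Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. Given $y_c\in(-1,1)$, write $\xi=y-y_c$ and
\[
\chi_n=\frac1n\sum_{j=n}^{2n-1}\chi(2^j\xi).
\]
This function equals $1$ near $y_c$. Let $R$ be smooth with $R=O(|\xi|^k)$. Then $R$ is $\xi^k$ times a smooth function, so Lemma \ref{dyadic} with $\rho=\xi^k\chi$ gives
\begin{equation}\label{cut}
\chi_nR\to0\quad\text{in }C^{k-1},\text{ and in every }W^{s,p}\text{ which does not control $k$ derivatives}.
\end{equation}

\begin{proposition}\label{fromeigen}
If $c\in\Sigma$ and $W^{s,p}$ does not control $N(c)+1$ derivatives, then $c\in\CC$.
\end{proposition}

\begin{proof}
We have $\lambda_j(Q)=-k^2\alpha^2$ for some $j,k\ge1$. If $c\notin I$, apply Lemma \ref{bif} with $\mu=k\alpha$. Now let $c=U(y_c)$. Fix $0\le g\in C_c^\infty((-1,1)\setminus\{y_c\})$ with $g\not\equiv0$, and write $U_\tau=U_{\tau g}$. We construct $R_n\to0$ in $W^{s,p}\cap C^1$ such that $(U_\tau+R_n,c)$ is admissible for small $\tau$ and large $n$, and such that its potential $Q_{\tau,n}$ tends to $Q+\tau g$ in the sense of (E1).

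If $y_c=\mp1$, take $R_n=\pm1/n$. Then $c$ lies outside the range of $U_\tau+R_n$, and
\[
Q_{\tau,n}=(Q+\tau g)\frac{U_\tau-c}{U_\tau-c\pm1/n}.
\]
The required limit follows by dominated convergence.

If $|y_c|<1$, then $N(c)\ge3$ by Lemma \ref{location}. Choose an odd integer $N$ with $3\le N\le N(c)$ such that $W^{s,p}$ does not control $N+1$ derivatives. The Taylor polynomial of $G_0$ of degree $N-1$ is even. So there is a polynomial $F$ with
\[
-\Psi_0''+\beta y=F(\Psi_0)+O(|\xi|^N).
\]
Let $\Psi_*$ solve $-\Psi_*''+\beta y=F(\Psi_*)$ near $y_c$, with $\Psi_*(y_c)=\Psi_*'(y_c)=0$. By Gronwall's inequality, $R=(\Psi_*-\Psi_0)'=O(|\xi|^{N+1})$. Take $R_n=\chi_nR$. By \eqref{cut}, $R_n\to0$ in $W^{s,p}\cap C^3$. Near $y_c$ we have $U_\tau+R_n-c=\Psi_*'$, so the pair is admissible. The numerator and denominator of $Q_{\tau,n}$ vanish at $y_c$ and converge in $C^1$. Hence $Q_{\tau,n}\to Q+\tau g$ uniformly.

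In both cases, fix a small $\tau_0>0$. By (E2) and (E1), for large $n$,
\[
\lambda_j(Q_{-\tau_0,n})<-k^2\alpha^2<\lambda_j(Q_{\tau_0,n}).
\]
By continuity in $\tau$, there is $|\tau_n|<\tau_0$ with $\lambda_j(Q_{\tau_n,n})=-k^2\alpha^2$. Lemma \ref{bif} gives non-shear waves of speed $c$ and period $T/k$ arbitrarily close to $(U_{\tau_n}+R_n,0)$. Let $n\to\infty$, and then $\tau_0\to0$.
\end{proof}

\begin{proposition}\label{fromrange}
Let $c=U(y_c)$ with $|y_c|<1$. Assume one of the following:
\begin{itemize}
\item[(a)] $W^{s,p}$ does not control two derivatives;
\item[(b)] $(s,p)\in\{(3,1),(2,\infty)\}$ and $U''(y_c)=\beta$.
\end{itemize}
Then there are smooth non-shear waves with speed $c$ and minimal period $T$ which converge to $(U,0)$ in $W^{s,p}(D_T)$.
\end{proposition}

\begin{proof}
It suffices to prove the conclusion for a sequence of profiles which tends to $U$ in $W^{s,p}$. We make two such reductions.

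First, let $R=c+U'(y_c)\xi+\frac\beta2\xi^2-U$. Then $R=O(\xi^2)$, and $R=O(|\xi|^3)$ in case (b). By \eqref{cut}, $\chi_nR\to0$ in $W^{s,p}\cap C^1$ in both cases. Replacing $U$ by $U+\chi_nR$, we may assume that $U''=\beta$ near $y_c$. Then $(U,c)$ is admissible with a constant $F$, and $Q=0$ near $y_c$.

Second, apply Lemma \ref{deform} with a small $g\ge0$ which is nontrivial on both sides of $y_c$. This strictly raises the Dirichlet eigenvalues of $-\pa_y^2+Q$ on $(-1,y_c)$ and on $(y_c,1)$. So we may assume that $-\alpha^2$ is not one of them. Let $\phi_\pm$ solve
\[
\phi_\pm''=(Q+\alpha^2)\phi_\pm,\qquad\phi_\pm(\pm1)=0,\qquad\phi_\pm'(\pm1)=\mp1 .
\]
Then $\phi_+(y_c)\phi_-(y_c)\ne0$.

We now insert a point interaction. Put
\[
B_n(\xi)=\frac1n\,\xi_+^2\big(\chi(2^n\xi)-\chi(2^{2n}\xi)\big).
\]
This function is smooth and supported in $[2^{-2n},2^{1-n}]$, and $|B_n^{(i)}|\le C\xi^{2-i}/n$ for $0\le i\le3$. It is the sum in Lemma \ref{dyadic} for $k=2$ and $\rho=\xi_+^2(\chi(\xi)-\chi(2\xi))$. Also, $B_n'''$ is supported in two dyadic intervals, so $\|B_n\|_{W^{3,1}}+\|B_n\|_{W^{2,\infty}}\le C/n$. Thus $B_n\to0$ in $W^{s,p}\cap C^1$ in both cases. On the other hand,
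\begin{equation}\label{mass}
\int\frac{|B_n''|}{\xi}\,d\xi\le C,\qquad
\int\frac{B_n''}{\xi}\,d\xi=\frac2n\int_0^\infty\frac{\chi(2^n\xi)-\chi(2^{2n}\xi)}{\xi}\,d\xi=2\log2 .
\end{equation}

For bounded $a\in\R$ and large $n$, the pair $(U+aB_n,c)$ is admissible, with potential
\[
Q_{a,n}=Q+\frac{aB_n''}{U-c+aB_n}.
\]
On the support of $B_n$, the denominator is $U'(y_c)\xi(1+O(2^{-n}))$. By \eqref{mass}, $Q_{a,n}-Q$ is bounded in $L^1$, and its integral tends to $ab$, where $b=2\log2/U'(y_c)$. Its support shrinks to $y_c$.

Let $\phi_{a,n}$ solve $\phi''=(Q_{a,n}+\alpha^2)\phi$ with $\phi(-1)=0$ and $\phi'(-1)=1$. It equals $\phi_-$ on $[-1,y_c]$, and it is bounded in $C^1$ by Gronwall's inequality. Green's identity gives
\[
\phi_{a,n}(1)=\phi_+(-1)+\int_{-1}^1(Q_{a,n}-Q)\phi_{a,n}\phi_+\,dy\ \longrightarrow\ \phi_+(-1)+ab\,\phi_-(y_c)\phi_+(y_c).
\]
The limit is a nonconstant affine function of $a$. Fix $a_0$ so large that it has opposite signs at $\pm a_0$. For large $n$ there is then $|a_n|<a_0$ with $\phi_{a_n,n}(1)=0$. So $-\alpha^2$ is an eigenvalue for the pair $(U+a_nB_n,c)$, and Lemma \ref{bif} with $\mu=\alpha$ finishes the proof.
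\end{proof}

\section{Dynamics near monotone flows and near Couette flow}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) The set $\CC$ is closed, so $I\subset\CC$ by Proposition \ref{fromrange}. Also $\Sigma\subset\CC$ by Proposition \ref{fromeigen}. If $s>2/p$, then $W^{s,p}(D_T)\subset C^0$, and Lemma \ref{outside} gives the reverse inclusion.

(2) We have $N(c)\ge3$ on $\Sigma$, so $\Sigma\subset\CC$ by Proposition \ref{fromeigen}. Let $U''(y_c)=\beta$. If $|y_c|<1$, then $U(y_c)\in\CC$ by Proposition \ref{fromrange}. If $|y_c|=1$, choose interior points $y_n\to y_c$. Apply the same proposition at $y_n$ to the profiles $U+\frac12(\beta-U''(y_n))y^2$, which tend to $U$ in $C^\infty$. A diagonal argument gives $U(y_c)\in\CC$.

Conversely, let $c\in\CC\setminus\Sigma$. By Lemma \ref{outside}, $c=U(y_c)$ for some $|y_c|\le1$. Then $U''(y_c)=\beta$, by Corollary \ref{asym} with $N=1$ if $|y_c|<1$, and by Lemma \ref{wall} if $|y_c|=1$.

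(3) Lemma \ref{compact} and Corollary \ref{asym} give one inclusion, and Proposition \ref{fromeigen} gives the other.

Finally, rigidity clearly implies $\CC=\emptyset$. If $\CC=\emptyset$, we are in case (2) or (3), where convergence in $W^{s,p}$ is uniform. By Lemma \ref{outside}, a sequence of non-shear waves tending to $(U,0)$ would have bounded speeds, and hence a limiting speed. So $U$ is rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (2) is Proposition \ref{fromrange} with $U''=0$. We prove (1).

If $\beta=0$, then \eqref{RK} reads $\phi''=k^2\alpha^2\phi$. So $\Sigma=\emptyset$, while $(\alpha,0)\in O$ for every $\alpha$. Otherwise we may assume $\beta>0$, by \eqref{sym}. Then $\Sigma\subset(-\infty,-1]$ by Lemma \ref{location}. The principal eigenvalue for the potential $-\beta/(y-c)$ is nonincreasing in $c\le-1$, and it is continuous by (E1). It tends to $\pi^2/4$ as $c\to-\infty$, and equals $\lambda_1(\beta,-1)$ at $c=-1$. Hence $\Sigma\ne\emptyset$ if and only if $\lambda_1(\beta,-1)\le-\alpha^2$, that is, $(\alpha,\beta)\notin O$.

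For every $\beta$, the set $\Sigma$ misses $(-1,1)$, so $N(c)=\infty$ on $\Sigma$. Under the hypotheses of (1), Theorem \ref{thm2} therefore gives $\CC=\Sigma$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For small $\nu$, the function $U$ is a profile and $U''$ vanishes only at $0$. So $\Sigma\subset\{0\}$ by Lemma \ref{location}. As $\nu\to0$, the potential $Q=U''/U$ tends uniformly to $Q_0=-8\sech^2(2y)$. The function $1-2y\tanh(2y)$ solves $\phi''=Q_0\phi$ and has two zeros in $(-1,1)$. Hence $\lambda_1(Q_0)<0$, and $\lambda_1(Q)<0$ for small $\nu$. Choose $T$ so that $\alpha^2=-\lambda_1(Q)$. Then $\Sigma=\{0\}$.

Since $\Psi_0=\frac12\log\cosh(2y)+O(|y|^{N+2})$, we have
\[
q_0=-2e^{-4\Psi_0}-\nu(N+1)y^N+O(|y|^{N+2}).
\]
The first term is an even function of $\zeta_0$. So $N(0)=N$ when $\nu\ne0$, and Theorem \ref{thm2} gives the conclusion.
\end{proof}

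\end{document}
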